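# A short proof of the Cao–Chen inner bound for the cognitive interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Chen gave a five-inequality achievable region for the interference channel with one noncausally cognitive transmitter. We prove it directly, with no binning, no covering lemma and no Fourier–Motzkin elimination. The code has two rate parameters, both given by explicit formulas. Its analysis uses only the memorylessness of the exponential distribution, the weak law of large numbers and a union bound.

## 1. The theorem

Consider a discrete memoryless channel $p(y_1,y_2|x_1,x_2)$ with independent uniform messages $m_1,m_2$. Sender 1 knows $m_1$, sender 2 knows both messages, and receiver $k$ wants $m_k$. The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability. All alphabets are finite and logarithms are binary.

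We write $(Q,S,W,A,B)$ for the auxiliary variables $(U_{10},U_{11},V_{20},V_{11},V_{22})$ of [1]. Call a joint law $p(q,s,w,a,b,x_1,x_2)\,p(y_1,y_2|x_1,x_2)$ *admissible* if

$$p(x_1|q,s,w,a,b)=p(x_1|q,s). \tag{M}$$

**Theorem** (Cao and Chen [1, Theorem 1]). *For every admissible law, $\mathcal C$ contains all nonnegative pairs $(R_1,R_2)$ satisfying*

$$R_1\le I(QWSA;Y_1), \tag{1}$$

$$R_2\le I(WB;Y_2|Q)-I(WB;S|Q), \tag{2}$$

$$R_1+R_2\le I(SA;Y_1|QW)+I(QWB;Y_2)-I(SA;B|QW), \tag{3}$$

$$R_1+R_2\le I(QWSA;Y_1)+I(B;Y_2|QW)-I(SA;B|QW), \tag{4}$$

$$
\begin{aligned}
R_1+2R_2\le{}& I(WSA;Y_1|Q)+I(B;Y_2|QW)+I(QWB;Y_2)\\
&-I(SA;B|QW)-I(WB;S|Q).
\end{aligned}\tag{5}
$$

Condition (M) is missing from the printed statement in [1]. It is built into the construction there, which draws $X_1$ from $p(x_1|u_{10},u_{11})$, and the statement is false without it. For example, let $Y_2=X_1=B$ be a uniform bit and let all other variables be constant. Then $(0,1)$ satisfies (1)–(5), although receiver 2 learns nothing about $m_2$. Every law covered by the construction in [1] is admissible.

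## 2. Earlier proofs and what is new

**Earlier proofs.** Cao and Chen [1] first establish a system of ten inequalities in four split rates and three codebook rates. This takes Gel'fand–Pinsker binning, a second-moment mutual covering argument, for which they refer to [3], and a packing analysis. They then invoke Fourier–Motzkin elimination. Rini, Tuninetti and Devroye [2] use joint binning, with eleven constraints in eight rates, and relate their region to that of [1] by a separate comparison.

Later work simplified the general tools. Likelihood coders [4] and the Poisson matching lemma [6] give short proofs of the Gel'fand–Pinsker and Marton theorems, and [7, 8] give coding theorems for general acyclic networks. These tools address the probability estimates for a chosen code. One must still find a code for each point of (1)–(5). I know of no derivation of the Theorem from them, and none of these results is used below.

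**What is new.** The region is that of [1]. The contribution is the proof, which has two steps.

1. Every point of (1)–(5) is reached by choosing the five auxiliary words *one at a time*, with two explicit rate parameters (Section 3). This removes both mutual covering and elimination.
2. The resulting code has an encoder that never fails and needs no binning rates. A single estimate covers both receivers (Section 4).

The proof also closes a gap: for a fixed law, eliminating the split rates in [1] does not in general give (1)–(5). Section 5 shows this, and deduces the inner bound of [2] from the Theorem.

**Borrowed ideas.** The roles of the five auxiliary variables come from [1]. Sampling by an exponential race is the Poisson functional representation of Li and El Gamal [5]. It replaces binning in [6] and is applied sequentially in [8]. Splitting a variable to move along a sum-rate face is in the spirit of [9]. Changing the auxiliary variables to cover the remaining part of a polygon is in the spirit of [10].

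## 3. Reduction to a two-parameter code

Put

$$\sigma=I(W;S|Q),\qquad \tau=I(B;S|QW),\qquad \mu=I(A;B|QSW),$$

and

$$
\begin{aligned}
\alpha_1&=I(QWSA;Y_1)-\mu, &\qquad \beta_1&=I(QWB;Y_2)-\sigma-\tau,\\
\alpha_2&=I(WSA;Y_1|Q)-\mu, & \beta_2&=I(WB;Y_2|Q)-\sigma-\tau,\\
\alpha_3&=I(SA;Y_1|QW)+\sigma-\mu, & \beta_3&=I(B;Y_2|QW)-\tau.
\end{aligned}
$$

Note that $\beta_1\ge\beta_2$. Since $I(WB;S|Q)=\sigma+\tau$ and $I(SA;B|QW)=\tau+\mu$, inequalities (1)–(5) read, in order,

$$
\begin{gathered}
R_1\le\alpha_1+\mu,\qquad R_2\le\beta_2,\qquad R_1+R_2\le\alpha_3+\beta_1,\\
R_1+R_2\le\alpha_1+\beta_3,\qquad R_1+2R_2\le\alpha_2+\beta_1+\beta_3.
\end{gathered}
$$

Section 4 proves the following.

**Proposition.** *Fix an admissible law. If $R_1,R_2,r_1,r_2\ge0$ satisfy*

$$R_1+r_2\le\alpha_1,\qquad R_1-r_1+r_2\le\alpha_2,\qquad R_1-r_1\le\alpha_3, \tag{6}$$

$$R_2+r_1\le\beta_1,\qquad R_2\le\beta_2,\qquad R_2-r_2\le\beta_3, \tag{7}$$

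*then $(R_1,R_2)\in\mathcal C$.*

The $r_k$ play the role of common-message rates, but we do **not** require $r_k\le R_k$.

**Proof of the Theorem.** Let $(R_1,R_2)$ be a nonnegative pair satisfying (1)–(5).

*Case 1: $R_2\ge\beta_3$.* Take

$$r_1=\beta_1-R_2,\qquad r_2=R_2-\beta_3.$$

By (2), $\beta_3\le R_2\le\beta_2\le\beta_1$. So both parameters are nonnegative and (7) holds. The three inequalities in (6) are exactly (4), (5) and (3).

*Case 2: $R_2<\beta_3$.* We move $W$ into $Q$ and part of $A$ into $S$. Let

$$d=\min\{\mu,\ \beta_3-R_2\},$$

and choose $\theta\in[0,1]$ with $\theta\mu=d$. Using an independent coin, let $\tilde A$ equal $A$ with probability $\theta$ and a new erasure symbol otherwise. Set

$$Q'=(Q,W),\qquad S'=(S,\tilde A),\qquad W'=\text{constant},$$

and keep all other variables. The new law is admissible, because the law of $X_1$ given all the auxiliary variables still depends only on $(Q,S)$.

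We have $\sigma'=0$ and $\mu'=(1-\theta)\mu=\mu-d$. The sum $\tau+\mu=I(SA;B|QW)$ is unchanged, so $\tau'=\tau+d$. Hence

$$
\begin{aligned}
\alpha_1'&=\alpha_1+d, &\qquad \alpha_2'=\alpha_3'&=\alpha_3-\sigma+d,\\
\beta_1'&=\beta_1+\sigma-d, & \beta_2'=\beta_3'&=\beta_3-d.
\end{aligned}
$$

Apply the Proposition to the new law with $r_1=\beta_1'-R_2$ and $r_2=0$. The choice of $d$ gives $R_2\le\beta_3'=\beta_2'\le\beta_1'$, so $r_1\ge0$ and (7) holds. The first inequality in (6) is $R_1\le\alpha_1+d$, which follows from (1) and (4). The other two both say $R_1+R_2\le\alpha_3+\beta_1$, which is (3). ∎

## 4. Proof of the Proposition

### Exponential races

Let $\pi$ be a probability mass function on a finite set. Give each element $v$ an independent $\mathrm{Exp}(1)$ variable $E(v)$, called its *clock*. The *winner* $V$ minimizes $E(v)/\pi(v)$, and the *winning time* $T$ is the minimum value.

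The event $\{V=v,\ T=t\}$ says that $E(v)=t\pi(v)$ and that $E(u)>t\pi(u)$ for each $u\ne v$. Its density is

$$\pi(v)\prod_u e^{-t\pi(u)}=\pi(v)e^{-t}.$$

Thus $V\sim\pi$ and $T\sim\mathrm{Exp}(1)$. Given $(V,T)$, the other clocks are independent, and by memorylessness $E(u)$ is distributed as $T\pi(u)+\mathrm{Exp}(1)$. In particular, each of them is at most $\delta$ with conditional probability at most $\delta$.

### Encoding

Order the auxiliary variables as $Q,S,W,B,A$. For $V$ in this list, let $V^-$ denote the variables before it, and put $h_V=H(V|V^-)$. By the chain rule,

$$
\begin{aligned}
h_Q&=H(Q), &\qquad h_W&=H(W|Q)-\sigma,\\
h_B&=H(B|QW)-\tau, & h_S+h_A&=H(SA|QW)+\sigma-\mu.
\end{aligned}\tag{8}
$$

Bold letters denote words of length $n$, and $p$ is extended to words as a product law. Fix $\varepsilon>0$ and put

$$M_k=\lceil2^{n(R_k-6\varepsilon)}\rceil,\qquad N_k=\lceil2^{nr_k}\rceil.$$

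For messages $m_k\in\{1,\dots,M_k\}$, write $i=m_1\bmod N_1$ and $j=m_2\bmod N_2$.

All terminals share five tables of independent $\mathrm{Exp}(1)$ clocks, with one clock for every value of the arguments:

$$E_Q(i;\mathbf q),\quad E_S(m_1;\mathbf s),\quad E_W(i,\mathbf q,j;\mathbf w),\quad E_B(m_2;\mathbf b),\quad E_A(m_1;\mathbf a).$$

Choose $\mathbf Q,\mathbf S,\mathbf W,\mathbf B,\mathbf A$ in this order. To choose $\mathbf V$, fix the arguments of $E_V$ before the semicolon at their actual values, and run the race with weights $p(\mathbf v|\mathbf V^-)$. Then, using independent shared random seeds, draw

$$\mathbf X_1\sim p(\mathbf x_1|\mathbf Q,\mathbf S),\qquad \mathbf X_2\sim p(\mathbf x_2|\mathbf Q,\mathbf S,\mathbf W,\mathbf B,\mathbf A,\mathbf X_1).$$

The words $\mathbf Q,\mathbf S,\mathbf X_1$ do not depend on $m_2$, so both senders can compute their inputs. By (M), the five words, the inputs and the outputs have *exactly* the joint law $p^{\otimes n}$.

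Let the *transcript* consist of the messages, the five winners and winning times, and the channel inputs and outputs. Each table is used in one race and is independent of everything before that race. The later steps of the transcript depend on that table only through its winner. Therefore:

> **(∗)** Given the transcript, all clocks other than the five winning ones are independent, and each is at most $\delta$ with probability at most $\delta$, for every $\delta>0$.

### Decoding

Call a clock in table $E_V$ *small* if it is at most $2^{-n(h_V-\varepsilon)}$.

- A *candidate* for receiver 1 consists of indices $(m_1',j')$ and words $(\mathbf q,\mathbf w,\mathbf s,\mathbf a)$. We set $i'=m_1'\bmod N_1$. The candidate specifies one clock in each of $E_Q,E_W,E_S,E_A$.
- A *candidate* for receiver 2 consists of indices $(m_2',i')$ and words $(\mathbf q,\mathbf w,\mathbf b)$. We set $j'=m_2'\bmod N_2$. The candidate specifies one clock in each of $E_Q,E_W,E_B$.

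Let $(U_1,U_2,U_3,Y)$ mean $(Q,W,SA,Y_1)$ for receiver 1 and $(Q,W,B,Y_2)$ for receiver 2. Put $g_\ell=H(U_{\ge\ell}|U_{<\ell},Y)$. A receiver *accepts* a candidate if all its clocks are small and its words satisfy

$$p(\mathbf u_{\ge\ell}\mid\mathbf u_{<\ell},\mathbf Y)\ge2^{-n(g_\ell+\varepsilon)},\qquad \ell=1,2,3. \tag{9}$$

It outputs the message of any accepted candidate, or a fixed message if there is none.

### Error probability

The winning clock in $E_V$ equals $T\,p(\mathbf V|\mathbf V^-)$ with $T\sim\mathrm{Exp}(1)$. By the weak law of large numbers, with probability tending to 1, all five winning clocks are small and the true words satisfy (9). Both receivers then accept their true candidates.

Now condition on the transcript and consider a candidate with a wrong message. Give it

- level 1 if $(i',\mathbf q)\ne(i,\mathbf Q)$;
- level 2 if $(i',\mathbf q)=(i,\mathbf Q)$ but $(j',\mathbf w)\ne(j,\mathbf W)$;
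- level 3 otherwise.

The table lists the candidate's clocks that cannot be winning clocks, and bounds the number of choices for its indices. The count uses the fact that at most $(M-1)/N$ other elements of $\{1,\dots,M\}$ are congruent to a given one modulo $N$. In the last column the sum is over the listed clocks, and its value follows from (8).

| Receiver | Level $\ell$ | Non-winning clocks | Index choices, at most | $\sum h_V-g_\ell$ |
|---|---|---|---|---|
| 1 | 1 | $Q,W,S,A$ | $(M_1-1)N_2$ | $\alpha_1$ |
| 1 | 2 | $W,S,A$ | $(M_1-1)N_2/N_1$ | $\alpha_2$ |
| 1 | 3 | $S,A$ | $(M_1-1)/N_1$ | $\alpha_3$ |
| 2 | 1 | $Q,W,B$ | $(M_2-1)N_1$ | $\beta_1$ |
| 2 | 2 | $W,B$ | $M_2-1$ | $\beta_2$ |
| 2 | 3 | $B$ | $(M_2-1)/N_2$ | $\beta_3$ |

The six rows correspond, in order, to the six inequalities in (6) and (7). Fix a row and let $L$ be the left side of its inequality, so that $L\le\sum h_V-g_\ell$.

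Since $M_k-1\le2^{n(R_k-6\varepsilon)}$ and $2^{nr_k}\le N_k\le2\cdot2^{nr_k}$, there are at most $2\cdot2^{n(L-6\varepsilon)}$ choices of indices. At level $\ell$ the words $\mathbf u_{<\ell}$ are the true ones, so (9) leaves at most $2^{n(g_\ell+\varepsilon)}$ choices of words. At most four clocks are listed. By (∗) and the union bound, the probability that some candidate in this row is accepted is at most

$$2\cdot2^{n(L-6\varepsilon)}\cdot2^{n(g_\ell+\varepsilon)}\cdot2^{-n(\sum h_V-4\varepsilon)}\le2\cdot2^{-n\varepsilon}.$$

The total error probability is therefore at most $o(1)+12\cdot2^{-n\varepsilon}$. Some fixed value of the clocks and seeds does at least as well. This gives deterministic codes with rates at least $R_k-6\varepsilon$ and vanishing error. Letting $\varepsilon\to0$ proves the Proposition, and with it the Theorem. ∎

## 5. Consequences

Nothing in this section is needed for the proof above.

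**The split-rate bounds of [1] and [2].** Both imply the following system, in which all rate variables are nonnegative, $R_1=R_{10}+R_{11}$, $R_2=R_{20}+R_{22}$, $x,y\ge0$ and $x+y\ge\mu$:

$$
\begin{aligned}
&\text{(a) } R_1+R_{20}+x\le\alpha_1+\mu, &\qquad&\text{(d) } R_2+R_{10}+y\le\beta_1,\\
&\text{(b) } R_{11}+R_{20}+x\le\alpha_2+\mu, &&\text{(e) } R_2+y\le\beta_2,\\
&\text{(c) } R_{11}+x\le\alpha_3+\mu, &&\text{(f) } R_{22}+y\le\beta_3.
\end{aligned}
$$

For [1, Theorem 2], take $x=L_{11}-R_{11}-I(A;S|QW)$ and $y=L_{22}-R_{22}-\tau$, and use $L_{20}\ge R_{20}+\sigma$.

For the eleven constraints of [2, Theorem V.1], where the users are numbered the other way, take

$$
\begin{gathered}
(Q,S,W,A,B)=(U_{2c},X_2,U_{1c},U_{2pb},U_{1pb}),\qquad x=R'_{2pb},\qquad y=R'_{1pb}-\tau,\\
(R_{10},R_{11},R_{20},R_{22})=(R_{2c},\ R_{2pa}+R_{2pb},\ R_{1c},\ R_{1pb}).
\end{gathered}
$$

Here $S$ is the primary sender's input, so (M) holds automatically.

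Inequalities (1)–(5) follow respectively from (a), (e), (c)+(d), (a)+(f) and (b)+(d)+(f). Hence the Theorem proves both bounds.

**Elimination alone does not give the Theorem.** Let $Q=X_1$ and $W=X_2$ be independent uniform bits. Let $Y_1=X_1$ and $Y_2=(X_1,X_2)$, and let $S,A,B$ be constant. Then

$$(\alpha_1,\alpha_2,\alpha_3)=(1,0,0),\qquad(\beta_1,\beta_2,\beta_3)=(2,1,0),\qquad\mu=0.$$

The pair $(0,1)$ satisfies (1)–(5), but (b) and (f) force $R_2=0$. So for a fixed law the split-rate region can be strictly smaller than (1)–(5), and the route in [1] needs a further argument. Section 3 reaches this point with $r_1=r_2=1$, using the freedom to take $r_1>R_1$.

**Marton's bound.** With $Q,S,X_1$ constant, (5) is the sum of (2) and (4). The remaining inequalities (1)–(4) are exactly Marton's inner bound [11] for the broadcast channel.
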